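\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\un}{\hat{1}}
\newcommand{\zero}{\hat{0}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FY}{\mathrm{FY}}
\newcommand{\dd}{\mathrm{d}}

\title{Quadratic Gr\"obner bases for generalized Chow rings\\
of supersolvable built lattices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coron proved by operadic methods that the generalized Chow ring of a
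supersolvable built lattice has a quadratic Gr\"obner basis. We give a short
elementary proof. An explicit formula turns each monomial of the
Feichtner--Yuzvinsky basis into a product of simplicial generators, and one
induction shows that every monomial which is normal for the quadratic relations
arises in this way. We also shorten the argument for minimal building sets.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{built lattice} is a geometric lattice $\L$ equipped with a building set
$\G$. Feichtner and Yuzvinsky \cite{FY} attached to it a graded ring
$\FY(\L,\G)$. For a complex hyperplane arrangement this is the cohomology of a
De Concini--Procesi wonderful model \cite{DP}, and for
$\G=\L\setminus\{\zero\}$ it is the Chow ring of a matroid.

Dotsenko \cite{Dot} showed that the cohomology ring of
$\overline{\mathcal M}_{0,n}$, which belongs to this family, has a quadratic
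Gr\"obner basis and is thus Koszul. Mastroeni and McCullough \cite{MM}
established Koszulness for the Chow rings of all matroids by means of Koszul
filtrations. Coron \cite{Cor} extended Dotsenko's result to built lattices that
are compatible with a supersolvable structure in the sense of Stanley
\cite{Sta} (see Definition~\ref{defss}).

\begin{theo}[Coron, \cite{Cor}]\label{theomainintro}
If $(\L,\G)$ is a supersolvable built lattice, then $\FY(\L,\G)$ has a
quadratic Gr\"obner basis. In particular it is Koszul.
\end{theo}

To our knowledge the proof in \cite{Cor} is the only one in this generality. It
compares the monomials that are normal for the quadratic relations with a basis
coming from Gr\"obner theory for operads over a Feynman category \cite{CorOp}.
The comparison uses two recursively defined maps, which pass through intervals
of $\L$ with their induced building sets. It rests on the flagness of the nested
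set complex and on a lemma about triples of generators, proved in seven cases.

In this article we prove Theorem~\ref{theomainintro} without any of these tools,
over $\Z$ and for the same generators and orders. The lattice stays fixed
throughout. A modular chain assigns to each element of $\L$ a set of integers,
its \emph{levels}, whose size is the rank of the element. Levels give a closed
formula \eqref{eqPhi} for a map $\Phi$ defined on the classical monomial basis
of \cite{FY}. We show that every normal monomial is in the image of $\Phi$ by
inserting its variables one at a time, and the theorem follows by counting. The
basis of \cite{FY}, which exists for every built lattice, is the only result
about $\FY(\L,\G)$ that we quote.

Levels also give a one-paragraph proof of the lattice-theoretic fact behind the
following consequence.

\begin{theo}[Coron, \cite{Cor}]\label{theominintro}
If $\L$ is a supersolvable geometric lattice with minimal building set
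$\G_{\min}$, then $\FY(\L,\G_{\min})$ has a quadratic Gr\"obner basis.
\end{theo}

Several ingredients are borrowed. The order on generators, the quadratic
relations and the idea of concluding by a count are those of Dotsenko and Coron.
Lemma~\ref{lemmapair} recasts one direction of
\cite[Proposition~3.2 and Lemma~3.3]{Cor}, and in weight $2$ the map $\Phi$ is
the correspondence used in the proof of that proposition. Levels go back to
Stanley \cite{Sta}; see also Bj\"orner and Ziegler \cite{BZ}. Our contribution
is the formula for $\Phi$ in all weights, together with
Proposition~\ref{propmain}. All numbering and comparisons with \cite{Cor} refer
to its arXiv version of February 2023.

Section~\ref{secpreli} collects definitions and three elementary lemmas.
Section~\ref{secmain} contains the proofs of Theorems~\ref{theomainintro}
and~\ref{theominintro}. Section~\ref{secfurther} comments on the hypotheses.

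\section{Preliminaries}\label{secpreli}

\subsection{Geometric lattices}

Throughout, $\L$ is a finite geometric lattice of rank $r$ with rank function
$\rho$; see \cite{Oxl} for background. The atoms below an element $X$ are called
the atoms of $X$. Their join is $X$, and if $H$ is any other atom then $X\vee H$
covers $X$. An element $M$ is \emph{modular} if
\[
(Y\vee M)\wedge Z=Y\vee(M\wedge Z)\qquad\text{whenever } Y\le Z.
\]

\subsection{Building sets and nested sets}

\begin{defi}
Let $\G\subseteq\L\setminus\{\zero\}$. The \emph{factors} of $X\in\L$ are the
maximal elements $F_1,\dots,F_k$ of $\G\cap[\zero,X]$. We call $\G$ a
\emph{building set} if, for each $X$, taking joins gives an isomorphism of posets
\begin{equation}\label{eqprod}
[\zero,F_1]\times\dots\times[\zero,F_k]\longrightarrow[\zero,X].
\end{equation}
A set $N\subseteq\G$ is \emph{nested} if no antichain in $N$ with two or more
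elements has its join in $\G$.
\end{defi}

A building set contains all atoms, and the ranks of the factors of $X$ add up to
$\rho(X)$. The next lemma is standard \cite[Proposition~2.8]{FK}.

\begin{lemma}\label{lemmanested}
If $N$ is nested, the factors of $\bigvee N$ are the maximal members of $N$.
Hence every element of $\G$ below $\bigvee N$ lies below a member of $N$.
\end{lemma}

\begin{proof}
Each member of $N$ lies below a factor of $\bigvee N$. By \eqref{eqprod}, each
factor $F$ is therefore the join of the members of $N$ below it, and so of the
maximal ones among them. These form an antichain with join in $\G$. So there is
only one of them, and it equals $F$.
\end{proof}

\subsection{Supersolvable built lattices}

\begin{defi}\label{defss}
The lattice $\L$ is \emph{supersolvable} if it has a maximal chain
$\zero=M_0<M_1<\dots<M_r=\un$ of modular elements. The elements $X\wedge M_i$
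are then the \emph{initial segments} of $X$; they include $X$ itself. A built
lattice $(\L,\G)$ is \emph{supersolvable} if the chain can be chosen so that
every nonzero initial segment of an element of $\G$ is again in $\G$.
\end{defi}

In \cite{Cor} it is also required that $M_1,\dots,M_r\in\G$. We will not need
this.

Fix such a chain. The \emph{level} of an atom $H$ is the least $i$ with
$H\le M_i$. The \emph{levels} of $X\in\L$ are the levels of its atoms, and they
form a set $J(X)$. Thus $J(X\wedge M_i)=J(X)\cap\{1,\dots,i\}$. For $X\ne\zero$
we write
\[
t(X)=\max J(X),\qquad \dd(X)=X\wedge M_{t(X)-1},
\]
so that $\dd(X)$ is the largest proper initial segment of $X$.

\begin{lemma}\label{lemmalevels}
\leavevmode
\begin{enumerate}
\item[(a)] We have $|J(X)|=\rho(X)$ for all $X$. In particular, a nonzero $X$
covers $\dd(X)$.
\item[(b)] If every level of $P$ is the level of a common atom of $P$ and $Z$,
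then $P\le Z$.
\item[(c)] If $N$ is nested, then $J(\bigvee N)=\bigcup_{Y\in N}J(Y)$, and two
members of $N$ that share a level are comparable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $X_i=X\wedge M_i$. If $i\notin J(X)$, then $X_i$ and $X_{i-1}$ have the
same atoms and are equal. If $X$ has an atom $H$ of level $i$, modularity gives
$X_i=(H\vee M_{i-1})\wedge X_i=H\vee X_{i-1}$, which covers $X_{i-1}$.

(b) By (a), the element $P\wedge Z$ has the same rank as $P$.

(c) The first claim is Lemma~\ref{lemmanested} applied to atoms. If $Y,Z\in N$
are incomparable, they are the factors of $Y\vee Z$. Then
$|J(Y)\cup J(Z)|=\rho(Y\vee Z)=|J(Y)|+|J(Z)|$, so $J(Y)$ and $J(Z)$ are
disjoint.
\end{proof}

\subsection{The Feichtner--Yuzvinsky rings}

\begin{defi}
The ring $\FY(\L,\G)$ is generated over $\Z$ by commuting variables $x_G$,
$G\in\G$, of weight $1$. The relations are $\sum_{G\ge H}x_G=0$ for each atom
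$H$, and $\prod_{G\in T}x_G=0$ for each set $T\subseteq\G$ that is not nested.
\end{defi}

\begin{theo}[Feichtner--Yuzvinsky, {\cite[Corollary~1]{FY}}]\label{theoFY}
For any built lattice, $\FY(\L,\G)$ has a $\Z$-basis consisting of the monomials
$\prod_{F\in N}x_F^{a_F}$, where $N$ is a (possibly empty) nested set and
\[
0<a_F<\rho(F)-\rho\Bigl(\bigvee\{Y\in N: Y<F\}\Bigr)\qquad\text{for all }F\in N.
\]
\end{theo}

We call these the \emph{FY monomials}, and $N$ the \emph{support} of the
monomial.

The \emph{simplicial generators} \cite{EHKR,BES,PP} are the elements
$h_G=\sum_{F\ge G}x_F$ for $G\in\G$. The change of variables is unitriangular,
so they generate the ring, and $h_H=0$ when $H$ is an atom. Hence
\[
\FY(\L,\G)=R/I,\qquad R=\Z[\,h_G: G\in\G,\ \rho(G)\ge2\,],
\]
for a homogeneous ideal $I$. In $R$ too, we let $h_H$ stand for $0$ when $H$ is
an atom. Let $\Q\subset R$ be the set of nonzero polynomials of the form
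\begin{equation}\label{eqrel}
(h_A-h_C)(h_B-h_G),\qquad A,B,C,G\in\G,\quad A\vee B=C\vee B=G.
\end{equation}
These relations are known \cite[Theorem~2.9]{PP}. We include the short
verification, which can also be found in \cite[Proposition~3.6]{Xio}.

\begin{lemma}\label{lemmarel}
We have $\Q\subseteq I$.
\end{lemma}

\begin{proof}
The product $(h_A-h_G)(h_B-h_G)$ is a sum of terms $x_Yx_Z$ with $Y\ge A$,
$Z\ge B$ and $Y,Z\not\ge G$. As $G\le Y\vee Z$, Lemma~\ref{lemmanested} shows
that $\{Y,Z\}$ is not nested. So the product vanishes in $\FY(\L,\G)$. The same
holds for $(h_C-h_G)(h_B-h_G)$, and \eqref{eqrel} is the difference of the two.
\end{proof}

\section{The main results}\label{secmain}

In Subsections~\ref{secorder} to~\ref{secproof}, $(\L,\G)$ is a supersolvable
built lattice with a fixed chain as in Definition~\ref{defss}.

\subsection{The order on generators and the normal monomials of weight 2}
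\label{secorder}

\begin{defi}
A monomial order $\vartriangleleft$ on $R$ is \emph{admissible} if, for all
$B<G$ in $\G$ of rank at least $2$, we have $h_B\vartriangleleft h_G$ when $B$
is an initial segment of $G$, and $h_G\vartriangleleft h_B$ otherwise.
\end{defi}

This is the condition of \cite[Definition/Proposition~3.1]{Cor}. To obtain such
an order, write each $J(G)$ as an increasing word and order the variables as
these words appear in a dictionary, breaking ties arbitrarily. Indeed, let
$B<G$. By Lemma~\ref{lemmalevels}(a), the word of $B$ is a prefix of the word of
$G$ exactly when $B$ is an initial segment of $G$. Otherwise it has the larger
letter at the first place where the two words differ. Any monomial order
extending this order on the variables is thus admissible.

Fix an admissible order. A monomial of $R$ is \emph{normal} if it is not
divisible by the leading monomial of an element of $\Q$. Note that the leading
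monomial of \eqref{eqrel} is the product of the leading variables of its two
factors, and that its coefficient is $\pm1$.

We also put $\mu(X)=\sum_{i\in J(X)}2^{-i}$. Thus $\mu(X)>\mu(Y)$ means that the
least level belonging to exactly one of $X$ and $Y$ belongs to $X$.

\begin{lemma}\label{lemmapair}
Let $h_Ah_B$ be a normal monomial with $\mu(A)\ge\mu(B)$. Then $A\ne B$. If
moreover $A\vee B\in\G$, then
\begin{equation}\label{eqpair}
B=\dd(A)\qquad\text{or}\qquad B\wedge M_{t(A)}<\dd(A).
\end{equation}
\end{lemma}

\begin{proof}
If $H$ is an atom of $A$ of level $t(A)$, then $(h_A-h_H)(h_{\dd(A)}-h_A)$
belongs to $\Q$ and has leading monomial $h_A^2$. So $A\ne B$.

Suppose that $G=A\vee B\in\G$. Condition \eqref{eqpair} implies
$B\wedge M_{t(A)}\le\dd(A)$, and hence $\mu(A)>\mu(B)$. It therefore suffices to
prove \eqref{eqpair} up to exchanging $A$ and $B$. If both are initial segments
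of $G$, then one is a proper initial segment of the other and \eqref{eqpair}
holds.

So assume that $B$ is not an initial segment of $G$. Then $h_B$ is the leading
variable of $h_B-h_G$. By normality and \eqref{eqrel}, there is no $C\in\G$ with
$C\vee B=G$ such that $C$ is an atom or $h_C\vartriangleleft h_A$. We rule out
three situations by exhibiting such a $C$.
\begin{itemize}
\item If $A$ is not an initial segment of $G$, take $C=G$. Hence
$A=G\wedge M_{t(A)}\ge B\wedge M_{t(A)}$.
\item If $B\wedge M_{t(A)}\not\le\dd(A)$, take $C=\dd(A)$. This works because
$A$ covers $\dd(A)$.
\item If $B\wedge M_{t(A)}=\dd(A)$, take for $C$ an atom of $A$ of level $t(A)$.
\end{itemize}
We are left with $B\wedge M_{t(A)}<\dd(A)$.
\end{proof}

In particular, every normal monomial has the form $h_S=\prod_{B\in S}h_B$ for a
set $S\subseteq\G$.

\subsection{From FY monomials to normal monomials}

Let $N$ be a nested set. The \emph{own levels} of a member $F$ of $N$ are the
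elements of
\[
K_N(F)=J(F)\setminus\bigcup_{Y\in N,\ Y<F}J(Y).
\]
By Lemma~\ref{lemmalevels}(a) and (c), the condition in Theorem~\ref{theoFY}
reads $0<a_F<|K_N(F)|$. For an FY monomial we define
\begin{equation}\label{eqPhi}
\Phi\Bigl(\prod_{F\in N}x_F^{a_F}\Bigr)=\prod_{F\in N}\ \prod_{i}h_{F\wedge M_i},
\qquad\text{$i$ running over the $a_F$ largest own levels of $F$.}
\end{equation}
No such $i$ is the least level of $F$. So each $F\wedge M_i$ is an element of
$\G$ of rank at least $2$, and \eqref{eqPhi} is a monomial of $R$.

\begin{ex}
Take the boolean lattice on $\{1,\dots,5\}$ with $M_i=\{1,\dots,i\}$ and the
maximal building set. Then
\[
\Phi(x_{34})=h_{34},\qquad
\Phi(x_{34}x_{1234})=h_{34}h_{12},\qquad
\Phi(x_{34}x_{12345}^2)=h_{34}h_{12}h_{12345}.
\]
Inserting $h_{12}$ adds a member to the support, while inserting $h_{12345}$
enlarges a member and raises its exponent. These are the two moves in the proof
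below.
\end{ex}

\begin{prop}\label{propmain}
For every normal monomial $h_S$ there is an FY monomial $m$ with $\Phi(m)=h_S$
whose support has a join $X$ satisfying $J(X)=\bigcup_{B\in S}J(B)$.
\end{prop}

\begin{proof}
We use induction on $|S|$, taking $m=1$ for $S=\emptyset$. Choose $A\in S$ with
$\mu(A)$ maximal, and put $t=t(A)$ and $S'=S\setminus\{A\}$. The monomial
$h_{S'}$ is normal. Let $m'$ be the FY monomial given by induction, let $N'$ be
its support, and let $X'=\bigvee N'$. By \eqref{eqPhi}, every $B\in S'$ lies
below a member of $N'$. Put
\[
X=X'\vee A,\qquad K=J(A)\setminus J(X'),
\]
and let $F$ be the factor of $X$ above $A$.

Lemma~\ref{lemmapair} gives \eqref{eqpair} for every $B\in S'$ with
$A\vee B\in\G$. This covers every $B\in S'$ that shares a level with $A$, since
otherwise $\{A,B\}$ would be a nested antichain, against
Lemma~\ref{lemmalevels}(c). A level of $A$ outside $K$ is the level of an atom
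of some $B\in S'$, and that atom lies below $B\wedge M_t\le\dd(A)$. Hence
\begin{equation}\label{eqcommon}
\text{each level of $A$ outside $K$ is the level of a common atom of $\dd(A)$
and $X'$.}
\end{equation}
In particular $t\in K$, and so $t=\max K$.

\medskip\noindent
\textbf{Step 1.} \emph{We have $J(X)=J(X')\cup J(A)$. The set $N=N'\cup\{F\}$ is
nested with join $X$, and $K_N(F)=K$.}

Pick one atom of $A$ for each level in $K$. By \eqref{eqcommon} and
Lemma~\ref{lemmalevels}(b), the join of $X'$ with these atoms lies above $A$, so
it is $X$. Thus $|J(X)|\le\rho(X')+|K|=|J(X')\cup J(A)|$, which gives the first
claim.

An antichain in $N$ containing $F$ and another member has its join in $(F,X]$,
an interval that contains no element of $\G$. So $N$ is nested, and its join is
$X$. No member of $N'$ lies weakly above $F$, because $t\notin J(X')$. Hence the
members of $N'$ have the same own levels in $N$ as in $N'$, and by
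Lemma~\ref{lemmalevels}(c),
\begin{equation}\label{eqbelow}
\text{each member of $N'$ or of $S'$ that shares a level with $F$ lies below $F$.}
\end{equation}
It follows that $K_N(F)=J(F)\setminus J(X')=K$.

\medskip\noindent
\textbf{Step 2.} \emph{We have $F\wedge M_t=A$.}

Otherwise $A<F\wedge M_t$, so the least level $s$ of $F$ outside $J(A)$
satisfies $s<t$. By Step~1, $s$ is a level of some $B\in S'$, and $B\le F$ by
\eqref{eqbelow}. Consider $P=F\wedge M_s\in\G$. Its levels are $s$ and the
levels of $A$ smaller than $s$. As $A,B\le F$, Lemma~\ref{lemmalevels}(b) gives
$P\le A\vee B$. Now $P\not\le A$ because $s\notin J(A)$, and $P\not\le B$
because $\mu(P)>\mu(A)\ge\mu(B)$. By Lemma~\ref{lemmanested} the set $\{A,B\}$
is not nested, so $A\vee B\in\G$. Then \eqref{eqpair} yields
$s\in J(B\wedge M_t)\subseteq J(A)$, a contradiction.

\medskip\noindent
\textbf{Step 3.} \emph{Construction of $m$.}

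If $|K|\ge2$, put $m=m'x_F$. By Steps~1 and~2 this is an FY monomial with
support $N$, and $\Phi(m)=\Phi(m')\,h_{F\wedge M_t}=h_S$.

Suppose now that $K=\{t\}$. By \eqref{eqcommon} and Lemma~\ref{lemmalevels}(b)
we have $\dd(A)\le X'$. Since $\dd(A)\in\G$, it lies below a maximal member $Y$
of $N'$, and $Y<F$ by \eqref{eqbelow}. From $F\wedge M_{t-1}=\dd(A)\le Y<F$ we
get
\begin{equation}\label{eqagree}
F\wedge M_i=Y\wedge M_i\qquad\text{for all } i<t.
\end{equation}
Let $u$ be the largest own level of $Y$. Then $B=Y\wedge M_u$ belongs to $S'$ by
\eqref{eqPhi}. If $u\ge t$, then $B>\dd(A)$, so $B$ shares a level with $A$ but
violates \eqref{eqpair}. Hence $u<t$.

Let $a$ be the exponent of $x_Y$ in $m'$, and put
\[
m=m'\,x_F^{a+1}/x_Y^{a}.
\]
Its support $N\setminus\{Y\}$ is nested with join $X$. The only member of $N$
above $Y$ is $F$, and every other member sharing a level with $Y$ lies below
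$Y$. So deleting $Y$ from $N$ turns the set of own levels of $F$ into
$\{t\}\sqcup K_{N'}(Y)$, and changes nothing for the other members. Thus $m$ is
an FY monomial. The $a+1$ largest own levels of $F$ are $t$ and the $a$ largest
elements of $K_{N'}(Y)$, the latter being smaller than $t$. By Step~2 and
\eqref{eqagree}, $\Phi(m)=h_A\,\Phi(m')=h_S$.

In both cases the support has join $X$, and $J(X)=\bigcup_{B\in S}J(B)$ by
Step~1.
\end{proof}

\subsection{Proof of the main theorem}\label{secproof}

\begin{theo}\label{theomain}
Let $(\L,\G)$ be a supersolvable built lattice. For every admissible order, the
quadrics \eqref{eqrel} form a Gr\"obner basis of $I$ with leading coefficients
$\pm1$. The map $\Phi$ is a bijection from the FY monomials onto the normal
monomials.
\end{theo}

\begin{proof}
Let $n$ be the number of FY monomials. By Theorem~\ref{theoFY}, $R/I$ is a free
abelian group of rank $n$. Division by $\Q\subseteq I$ reduces any polynomial to
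an integer combination of normal monomials, so these span $R/I$. By
Proposition~\ref{propmain} they lie in the image of $\Phi$, so there are at most
$n$ of them. Hence there are exactly $n$, they form a basis of $R/I$, and $\Phi$
is a bijection onto them. The remainder of any $f\in I$ on division by $\Q$ is a
combination of normal monomials that lies in $I$, so it is zero. Thus $\Q$ is a
Gr\"obner basis of $I$.
\end{proof}

An algebra with a quadratic Gr\"obner basis is Koszul. For this classical fact
over a field see \cite[Chapter~4, Theorem~8.1]{PoP}, and for monic bases over
any commutative ring see \cite[Section~2.2]{Dot}. This completes the proof of
Theorem~\ref{theomainintro}.

\subsection{Minimal building sets}

An element $G\ne\zero$ is \emph{irreducible} if $[\zero,G]$ is not a nontrivial
product of posets. The irreducible elements form the building set $\G_{\min}$.
We use the usual criterion for direct sums of matroids \cite[Chapter~4]{Oxl}: if
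$G=U\vee V$ with $\rho(G)=\rho(U)+\rho(V)$, and every atom of $G$ is an atom of
$U$ or of $V$, then $[\zero,G]\cong[\zero,U]\times[\zero,V]$.

\begin{prop}\label{propmin}
If $\L$ is supersolvable, then so is $(\L,\G_{\min})$.
\end{prop}

\begin{proof}
Let $G$ be irreducible of rank at least $2$. It suffices to show that $\dd(G)$
is irreducible. Let $T$ be the set of atoms of $G$ of level $t(G)$, and fix
$H_0\in T$. For distinct $H,H'\in T$, the element $\dd(H\vee H')$ is an atom of
$\dd(G)$. If $H_0\vee H\vee H'$ has rank $3$, then $\dd(H_0\vee H)$,
$\dd(H_0\vee H')$ and $\dd(H\vee H')$ are three distinct atoms of the rank $2$
element $\dd(H_0\vee H\vee H')$, which is therefore irreducible. If
$H_0,H,H'$ are distinct and their join has rank $2$, these three atoms coincide.
So the atoms $\dd(H_0\vee H)$, for $H\in T\setminus\{H_0\}$, all lie below one
factor $Y$ of $\dd(G)$ (any factor will do if $T=\{H_0\}$). Then every atom in
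$T$ lies below $U=Y\vee H_0$. The criterion applies to $U$ and the join $V$ of
the other factors of $\dd(G)$. As $G$ is irreducible, $V=\zero$ and $\dd(G)=Y$.
\end{proof}

Theorem~\ref{theominintro} follows from Proposition~\ref{propmin} and
Theorem~\ref{theomain}.

\section{Further considerations}\label{secfurther}

The applications in \cite[Section~4]{Cor}, to chordal graphs and to the genus
$0$ components of the extended modular operad, use Theorem~\ref{theomainintro}
only through its statement. They can therefore also be obtained without operadic
Gr\"obner bases.

In our argument, modularity enters only through the equality $|J(X)|=\rho(X)$.
Some hypothesis of this kind is necessary. Coron, Ferroni and Li
\cite[Theorem~9.5]{CFL} show that, over a field of characteristic other than
$2$, the Chow ring of the uniform matroid $U_{5,10}$ has no quadratic Gr\"obner
basis in any linear coordinates, although it is Koszul by \cite{MM}. They also
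conjecture Koszulness for flag and for complete built matroids, two classes that
contain this example. That conjecture is not addressed here.

\end{document}
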